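\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbf R}
\newcommand{\cc}{\mathbf C}
\newcommand{\rtn}{\mathbf R^{2n}}
\newcommand{\cC}{\mathcal C}
\newcommand{\pd}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\one}{\mathbf 1}
\newcommand{\ov}{\overline}

\title[Regularity for two-sided almost complex structures]
{A short proof of boundary regularity for two-sided almost complex structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $J^1,J^2$ be almost complex structures on the two sides of a real
hypersurface $M$ in $\cc^n$, with $\|J^2-J^1\|<2$ along $M$. Bertrand, Gong
and Rosay proved that a continuous function which is holomorphic on each side
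is smooth up to $M$ from each side. We give a short proof of their theorem,
including its non-homogeneous version in finite smoothness. The proof uses
difference quotients and the product of the Laplacians of the two structures,
frozen at a point. For data of class $\cC^k$ it gives regularity
$\cC^{k+\beta}$ for every $\beta<1$, which is best possible.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

The purpose of this paper is to give a short proof of the following result.

\begin{thm}\label{main}
Fix integers $k,n\geq1$. Let $M\subset\cc^n=\rtn$ be a real hypersurface of
class $\cC^{k+1}$ which is a relatively open part of the boundary of each of
two disjoint open sets $\Om_1,\Om_2$. Let $\Om_i\cup M$ carry an almost
complex structure $J^i$ of class $\cC^k$, with $\|J^2-J^1\|<2$ at every point
of $M$. Let $f\in\cC^0(\Om_1\cup M\cup\Om_2)$, and assume that for $i=1,2$ and
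each of the $2n$ real coordinate vector fields $V$, the distribution
$(V+\sqrt{-1}J^iV)f$ on $\Om_i$ is the restriction of a function in
$\cC^k(\Om_i\cup M)$. Then
$$
f\in\cC^{k+\beta}(\Om_i\cup M),\qquad i=1,2,\quad 0<\beta<1.
$$
If the hypotheses hold for every $k$, then $f\in\cC^\infty(\Om_i\cup M)$.
\end{thm}

Here $\|\cdot\|$ is the euclidean operator norm, and smoothness classes are
understood locally. The structures need not be integrable. In
section~\ref{sec4} the condition on the norm is replaced by a weaker one.

The theorem is due to Bertrand, Gong and Rosay \cite[Theorems 1.2 and
5.1]{BGR}; statements and numbers are quoted from the arXiv version. They
assume $k\geq4$, $n\geq2$, $M\in\cC^{k+1+\alpha}$ and $J^i\in\cC^{k+\alpha}$
with $0<\alpha<1$. They obtain $f\in\cC^{k-3+\beta}$ and raise the question of
improving this exponent. Their proof attaches approximate $J$-holomorphic
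half-discs to $M$ in order to estimate the Fourier transform of $f$ on lines
in $M$. It then carries the regularity off $M$ along families of
$J$-holomorphic discs, by Cauchy-Green estimates with parameter, and recovers
partial derivatives from derivatives on curves. We are not aware of another
proof.

The question is a transmission problem for an overdetermined system. For
elliptic transmission problems see Schechter~\cite{Sc} and, more recently,
Dong~\cite{Do}; their results are not used here. Our scheme of freezing
coefficients, taking tangential difference quotients and reading normal
derivatives from the equation is classical; see Nirenberg~\cite{Ni}.
From~\cite{BGR} we take condition \eqref{side} and Lemma~\ref{linear}, which
we reprove. The device of changing coordinates separately on the two sides is
used in dimension one in \cite[Proposition 6.2]{BGR}.

\smallskip

Let us describe the idea when $M$ is a hyperplane, the structures are constant
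and $f$ is holomorphic on both sides. Label the sides by $+$ and $-$. After a
linear change of coordinates on each side, the two Cauchy-Riemann systems have
bases $L_1^\pm,\dots,L_n^\pm$ in which $L_1^+=L_1^-$ and all other fields are
parallel to $M$. Since $f$ is continuous, $L_1^\pm f=0$ holds across $M$. For
$j,m\geq2$, the operator $L_j^+L_m^-=L_m^-L_j^+$ annihilates $f$ on one side
because of one factor, and on the other side because of the other factor. It
involves no normal derivative, so it annihilates $f$ across $M$. Therefore
$$
\Delta^+\Delta^-f=0,\qquad \Delta^\pm=\sum_{j=1}^n\ov{L_j^\pm}L_j^\pm .
$$
This is an elliptic equation with constant coefficients in which $M$ no longer
appears. Section~\ref{sec2} turns this remark into an $L^p$ estimate, and
section~\ref{sec3} passes to variable coefficients.

\smallskip

Apart from basic real analysis, we use two textbook facts.
\begin{itemize}
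\item[(A)] (Calder\'on-Zygmund.) Let $q$ be a positive definite quadratic form
on $\rr^N$, let $1\leq a,b\leq N$ and $1<p<\infty$. The operator $R$ given by
$\widehat{Rh}=\xi_a\xi_b\,q(\xi)^{-1}\hat h$ satisfies $\|Rh\|_p\leq C\|h\|_p$
for $h\in L^2\cap L^p$. A linear change of variables reduces this to the
boundedness of the Riesz transforms \cite[Chapters II and III]{St}.
\item[(B)] (Sobolev-Morrey.) If $D\subset\rr^N$ is a half-ball and
$N<p<\infty$, then $W^{k+1,p}(D)\subset\cC^{k+1-N/p}(\ov D)$
\cite[Theorem 7.26]{GT}.
\end{itemize}

\section{An estimate for piecewise constant structures}\label{sec2}

In this section we prove the estimate on which the rest of the paper is based.

Denote points of $\rtn$ by $(x,t)$, with $x\in\rr^{2n-1}$ and $t\in\rr$. Write
$\pd_l=\pd/\pd x_l$; the index $l$ always runs from $1$ to $2n-1$. A vector
field is {\it tangential} if it has no $\pd_t$ component. Let $\one_\pm$ be
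the characteristic function of $\{\pm t>0\}$.

For each sign, let $L_1^\pm,\dots,L_n^\pm$ be constant complex vector fields
which, together with their conjugates, span $\cc^{2n}$. Assume that
\begin{equation}\label{normal}
L_1^+=L_1^-,\qquad \text{$L_2^\pm,\dots,L_n^\pm$ are tangential.}
\end{equation}
For a locally integrable function $u$, define the distributions
$$
L_ju=L_j^+(\one_+u)+L_j^-(\one_-u),\qquad Lu=(L_1u,\dots,L_nu).
$$
Thus $L_1u=L_1^\pm u$. If $u$ is smooth, then by \eqref{normal} $L_ju$ is the
function equal to $L_j^\pm u$ on $\{\pm t>0\}$.

\begin{lemma}\label{key}
Let $2\leq p<\infty$. There is a constant $K$, depending only on $L$ and $p$,
with the following property. If $u\in L^p(\rtn)$ and $G_l\in L^p(\rtn,\cc^n)$
have compact support and $Lu=\sum_l\pd_lG_l$, then
$$
\|u\|_p\leq K\sum_l\|G_l\|_p .
$$
\end{lemma}

\begin{proof}
Write $G_l=(G_{l1},\dots,G_{ln})$. For $j\geq2$, the $j$-th equation says that
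a sum of $x$-derivatives of integrable functions is zero. Such an identity
persists when all these functions are multiplied by the same smooth function
of $t$. By dominated convergence it persists when they are multiplied by
$\one_\pm$. Hence
\begin{equation}\label{split}
L_1u=\sum_l\pd_lG_{l1},\qquad
L_j^\pm(\one_\pm u)=\sum_l\pd_l(\one_\pm G_{lj}),\quad j\geq2.
\end{equation}
Constant vector fields commute, so
$$
L_j^+L_m^-u=
\begin{cases}
L_m^-(L_1u),& j=1,\\
L_j^+(L_1u),& m=1,\\
L_m^-\bigl(L_j^+(\one_+u)\bigr)+L_j^+\bigl(L_m^-(\one_-u)\bigr),& j,m\geq2.
\end{cases}
$$
Let $h_1,h_2,\dots$ be a list of the finitely many functions
$\one_\pm G_{lj}$. By \eqref{split}, each $L_j^+L_m^-u$ is a linear
combination of second order derivatives of the $h_\nu$, with constant
coefficients that depend only on $L$. Consequently
$$
\Delta^+\Delta^-u=\sum_{j,m=1}^n\ov{L_j^+}\,\ov{L_m^-}\,(L_j^+L_m^-u)
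$$
is such a combination of their fourth order derivatives.

The symbol of $-\Delta^\pm$ is $q^\pm(\xi)=\sum_j|L_j^\pm\cdot\xi|^2$. It is
positive definite, because a real covector that annihilates the $L_j^\pm$ also
annihilates their conjugates. The functions $u$ and $h_\nu$ are in $L^2$, and
taking Fourier transforms gives
$$
\hat u=\sum_\nu\frac{P_\nu}{q^+q^-}\,\hat h_\nu\quad\text{a.e.},
$$
where the $P_\nu$ are homogeneous polynomials of degree four depending only on
$L$. Each multiplier is a linear combination of products
$(\xi_a\xi_b/q^+)(\xi_c\xi_d/q^-)$. Applying (A) twice finishes the proof.
\end{proof}

\section{Tangential derivatives}\label{sec3}

In this section we perturb $L$ and apply Lemma~\ref{key} to difference
quotients.

Let $B_r$ be the ball of radius $r$ centered at $0\in\rtn$, and let
$B_r^\pm=B_r\cap\{\pm t>0\}$. Fix such a ball $B$ and an integer $k\geq1$.
A function on $B$ is {\it piecewise $\cC^k$} if its restrictions to $B^\pm$
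extend to functions in $\cC^k(\ov{B^\pm})$. It may jump across $t=0$, but its
distributional derivatives $\pd_x^I$ with $|I|\leq k$ are the pointwise ones,
and they are bounded.

Let $a_l\colon B\to\cc^n$ be piecewise $\cC^k$ and tend to $0$ at the origin.
The operator $X=L+\sum_la_l\pd_l$ acts on $u\in L^1_{loc}(B)$ by
\begin{equation}\label{defX}
Xu=Lu+\sum_l\bigl(\pd_l(a_lu)-(\pd_la_l)u\bigr).
\end{equation}
This agrees with the pointwise expression when $u$ is smooth, and $X$ is
continuous from $L^1_{loc}$ to distributions. In particular, mollifying $u$
shows that $X(\chi u)=\chi Xu+uX\chi$ for smooth $\chi$.

\begin{prop}\label{tang}
Let $2\leq p<\infty$ and let $u$ be in $L^p$ near $0$.
\begin{itemize}
\item[(i)] If $Xu$ is in $L^p$ near $0$, so are $\pd_1u,\dots,\pd_{2n-1}u$.
\item[(ii)] If $Xu$ is piecewise $\cC^k$ near $0$, then $\pd_x^Iu$ is in $L^p$
near $0$ for $|I|\leq k+1$.
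\end{itemize}
\end{prop}

\begin{proof}
(i). Choose $r$ so small that $B_{2r}\subset B$, that $u$ and $Xu$ are in
$L^p(B_{2r})$, and that $K\sum_l\sup_{B_{2r}}|a_l|\leq1/2$. Multiplying $u$ by
a cutoff function equal to $1$ near $0$, we may assume that $u$ has compact
support in $B_r$. Then on $\rtn$
\begin{equation}\label{frozen}
Lu=h-\sum_l\pd_l(a_lu),\qquad h=Xu+\sum_l(\pd_la_l)u\in L^p.
\end{equation}
Let $e_m$ be a standard basis vector of $\rr^{2n-1}$. Set
$\tau_sw(x,t)=w(x+se_m,t)$ and $\delta_sw=(\tau_sw-w)/s$, where $0<|s|<r$.
We have
$$
\delta_sh=\pd_mh_s,\qquad h_s=\int_0^1\tau_{\sigma s}h\,d\sigma,\qquad
\|h_s\|_p\leq\|h\|_p .
$$
Since $\delta_s$ commutes with $L$, \eqref{frozen} gives
$$
L(\delta_su)=\pd_mh_s
-\sum_l\pd_l\bigl(a_l\,\delta_su+(\delta_sa_l)\,\tau_su\bigr).
$$
All terms have compact support in $B_{2r}$. As $\tau_s$ does not change $t$,
we have $|\delta_sa_l|\leq\|\pd_ma_l\|_\infty$ a.e.\ on the support of
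$\tau_su$. By Lemma~\ref{key},
$$
\|\delta_su\|_p\leq K\|h\|_p+\tfrac12\|\delta_su\|_p
+K\sum_l\|\pd_ma_l\|_\infty\|u\|_p .
$$
The left-hand side is finite for each $s$, so it is bounded independently of
$s$. Since $\delta_su\to\pd_mu$ as distributions, weak compactness gives
$\pd_mu\in L^p$.

(ii). Suppose that $0\leq d\leq k$ and that all $x$-derivatives of $u$ of
order at most $d$ are in $L^p$ near $0$. For $|I|=d$, we have near $0$
$$
X(\pd_x^Iu)=\pd_x^I(Xu)
-\sum_l\sum_{0\neq I'\leq I}\binom{I}{I'}(\pd_x^{I'}a_l)\,\pd_l\pd_x^{I-I'}u .
$$
Indeed, this is the Leibniz rule if $u$ is smooth. It passes to the limit
under mollification, because $\pd_x^Iu$ and $\pd_l\pd_x^{I-I'}u$ have order at
most $d$. The right-hand side is in $L^p$. By (i), the $x$-derivatives of $u$
of order $d+1$ are in $L^p$ near $0$, and (ii) follows by induction.
\end{proof}

\section{Proof of the main result}\label{sec4}

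The condition on the norm is used only through the following fact from
\cite[Lemma 3.1]{BGR}.

\begin{lemma}\label{linear}
Let $H$ be a linear hyperplane in $\rtn$. If two linear complex structures on
$\rtn$ satisfy $\|J^2-J^1\|<2$, then $J^1v$ and $J^2v$ lie strictly on the
same side of $H$ for some $v\in H$.
\end{lemma}

\begin{proof}
Let $e$ be a unit normal to $H$ and let $A_i$ be the transpose of $J^i$. Since
$A_i$ has no real eigenvalue, $A_ie=\lambda_ie+\mu_iv_i$ with $\mu_i>0$ and a
unit vector $v_i\in H$. For $v=v_1+v_2$ we have
$\langle J^iv,e\rangle=\mu_i(1+\langle v_1,v_2\rangle)$, which is positive for
$i=1,2$ unless $v_2=-v_1$. To exclude this case, note that
$-1=\langle A_i^2e,e\rangle=\lambda_i^2+\mu_i\langle A_iv_i,e\rangle$, so
$$
\langle A_ie,v_i\rangle-\langle A_iv_i,e\rangle
=\mu_i+\frac{1+\lambda_i^2}{\mu_i}\geq2 .
$$
If $v_2=-v_1$, the sum of these two inequalities gives the contradiction
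\[
4\leq\langle(A_1-A_2)e,v_1\rangle-\langle(A_1-A_2)v_1,e\rangle
\leq2\|J^2-J^1\|.\qedhere
\]
\end{proof}

Theorem~\ref{main} is therefore a special case of the next statement, which
also contains \cite[Theorem 5.1]{BGR}.

\begin{thm}\label{general}
Theorem~\ref{main} remains true if, instead of $\|J^2-J^1\|<2$, one assumes
that for every $z\in M$
\begin{equation}\label{side}
\text{$J^1_zv$, $J^2_zv$ lie strictly on the same side of $T_zM$ for some
$v\in T_zM$.}
\end{equation}
\end{thm}

The proof has three steps. Step 1 uses \eqref{side} to put the equations in
the form of section~\ref{sec3}. Step 2 uses the continuity of $f$ to show that
they hold across $M$. Step 3 obtains the normal derivatives from the
tangential ones.

\begin{proof}
Fix $0<\beta<1$ and set $p=2n/(1-\beta)$. It suffices to prove the conclusion
near a point of $M$. Indeed, near a point of $\Om_i$ we can take for $M$ a
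hyperplane through that point and use $J^i$ on both sides; then \eqref{side}
holds by Lemma~\ref{linear}.

The vectors $V+\sqrt{-1}J^iV$ with $V$ real are said to be of type $(0,1)$.
They form the $(-\sqrt{-1})$-eigenbundle of $J^i$. This is a $\cC^k$ bundle of
complex rank $n$, complementary to its conjugate. For a $\cC^1$ vector field
$Z$, the equation $Zf=g$ on $\Om_i$ means that
$$
-\int f\operatorname{div}(\phi Z)=\int g\phi,\qquad \phi\in\cC^1_0(\Om_i).
$$
Such an equation can be multiplied by a $\cC^1$ function, and it is invariant
under $\cC^2$ changes of coordinates. So the hypothesis on $f$ says that $Zf$
is $\cC^k$ up to $M$ for every local field $Z$ of type $(0,1)$ which is
$\cC^k$ up to $M$. In this form it is preserved by $\cC^{k+1}$ changes of
coordinates on either side, and so is the conclusion.

\medskip
\noindent{\bf Step 1. Match one equation of the two systems at a point.}

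\nopagebreak
Choose $\cC^{k+1}$ coordinates $(x,t)$ centered at the given point, and a ball
$B$ in which $M$, $\pd\Om_1$ and $\pd\Om_2$ all coincide with $\{t=0\}$. Each
$\Om_i$ meets, and hence contains, one of the connected sets $B^\pm$. Since
$\Om_1,\Om_2$ are disjoint, they occupy one half-ball each. Denote the
structure on $B^\pm$ by $J^\pm$.

By \eqref{side} and a linear change of $x$, we may assume that both vectors
$w^\pm=J_0^\pm\pd_1$ have positive $t$-component. Define
$$
\Phi(x,t)=(x,0)+tw^\pm\qquad\text{for $\pm t\geq0$}.
$$
This is a homeomorphism of $\rtn$ which maps each closed half-space linearly
onto itself. Pull back $f$ and $J^\pm$ by $\Phi$, and shrink $B$. Then $f$ is
still continuous, and now $J_0^\pm\pd_1=\pd_t$ for both signs. Hence
$J_0^\pm\pd_t=-\pd_1$.

Let $X_1^\pm$ be the field $\pd_t+\sqrt{-1}J^\pm\pd_t$ divided by its
$\pd_t$-coefficient, which has real part $1$. Then $X_1^\pm-\pd_t$ is
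tangential, and
$$
X_1^+(0)=X_1^-(0)=\pd_t-\sqrt{-1}\,\pd_1 .
$$
Shrinking $B$ again, complete $X_1^\pm$ to a $\cC^k$ frame
$X_1^\pm,\dots,X_n^\pm$ of fields of type $(0,1)$ on $\ov{B^\pm}$. By
subtracting multiples of $X_1^\pm$, we make $X_2^\pm,\dots,X_n^\pm$
tangential.

The constant fields $L_j^\pm=X_j^\pm(0)$ satisfy the assumptions of
section~\ref{sec2}. The differences $X_j^\pm-L_j^\pm$ are tangential and
vanish at $0$. Thus the operator $X=(X_1,\dots,X_n)$, with $X_j=X_j^\pm$ on
$B^\pm$, has the form $L+\sum_la_l\pd_l$ of section~\ref{sec3}. By hypothesis,
$Xf=g$ on $B^+\cup B^-$, where $g=(g_1,\dots,g_n)$ is piecewise $\cC^k$.

\medskip
\noindent{\bf Step 2. The equations hold across $M$.}

\nopagebreak
We claim that $Xf=g$ on $B$, with $Xf$ defined by \eqref{defX}. Fix $j$. For
$\phi\in\cC_0^\infty(B)$ we have
$$
\langle X_jf-g_j,\phi\rangle
=-c\int f\,\pd_t\phi+\int\Bigl(F_0\phi+\sum_lF_l\,\pd_l\phi\Bigr).
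$$
Here $c=1$ if $j=1$ and $c=0$ otherwise, and $F_0,F_l$ are bounded functions
independent of $\phi$. Take $\theta\in\cC^\infty(\rr)$ equal to $0$ near $0$
and to $1$ outside $[-1,1]$. The above expression vanishes when $\phi$ is
replaced by $\theta(t/\epsilon)\phi$. Let $\epsilon\to0^+$. By dominated
convergence, the terms in which $\theta$ is not differentiated tend to
$\langle X_jf-g_j,\phi\rangle$. Since $f$ is continuous, the remaining term is
$$
-c\int(f\phi)(x,\epsilon t)\,\theta'(t)\,dx\,dt\ \longrightarrow\
-c\int(f\phi)(x,0)\,dx\int\theta'(t)\,dt=0 .
$$
This proves the claim.

\medskip
\noindent{\bf Step 3. Normal derivatives.}

\nopagebreak
By Step 2 and Proposition~\ref{tang} (ii), there is $r>0$ such that
$\pd_x^If\in L^p(B_r)$ for $|I|\leq k+1$. On $B_r^\pm$, the equation
$X_1f=g_1$ reads
\begin{equation}\label{dt}
\pd_tf=g_1+\sum_lb_l\,\pd_lf,\qquad g_1,b_l\in\cC^k(\ov{B_r^\pm}).
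\end{equation}
Suppose that $0\leq d\leq k$, and that all derivatives of $f$ of order at most
$k+1$ which involve at most $d$ differentiations in $t$ are in $L^p(B_r^\pm)$.
This holds for $d=0$. Applying $\pd_t^d\pd_x^I$ with $|I|\leq k-d$ to
\eqref{dt} and using the Leibniz rule, we get the same statement for $d+1$.
Hence $f\in W^{k+1,p}(B_r^\pm)$. By (B), $f\in\cC^{k+\beta}(\ov{B_r^\pm})$.
Theorems~\ref{general} and~\ref{main} are proved.
\end{proof}

We end with a classical example, which shows that $\cC^{k+\beta}$ cannot be
replaced by $\cC^{k+1}$.

\begin{exmp}
Let both structures be the standard one, and let $M$ be a hyperplane through
$0\in\cc^n$. Near $0$, let $f=z_1^{k+1}\log\log|z_1|^{-2}$, with $f=0$ on
$z_1=0$. Then $\pd_{\ov z_j}f=0$ for $j\geq2$, and
$$
\pd_{\ov z_1}f=\frac{z_1^{k+1}}{\ov z_1\log|z_1|^2}.
$$
This function is of class $\cC^k$, because its derivatives of order $d\leq k$
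are $o(|z_1|^{k-d})$ as $z_1\to0$. However,
$\pd_{z_1}^{k+1}f=(k+1)!\log\log|z_1|^{-2}+o(1)$ is unbounded on both sides
of~$M$.
\end{exmp}

\end{document}
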